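\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\begin{document}

\begin{center}
{\Large\bf Branching random walk in $\Z^d$, $d\ge4$, with branching\\[3pt]
at the origin: limit theorems without moment conditions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} We study the number of particles at the origin in a critical symmetric branching random walk on $\Z^d$, $d\ge 4$, whose only source of branching is the origin. No moment of the jumps is assumed, and the offspring law is arbitrary subject to criticality. We show that the generating function of this number follows an ordinary differential equation, up to an arbitrarily small dilation of time. The dilation can be dropped in regular cases, but not in general. For jumps of finite variance in $\Z^4$ we obtain an integral test deciding whether the conditioned population at the origin is tight or tends to infinity. We also resolve the atom of mass $1/3$ in the limit theorem of Hu, Vatutin and Topchii: it consists of populations of size $t^{x+o(1)}$, $0<x<1$, and we find the law of $x$.
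\end{quote}

\section{Introduction}

We consider a system of independent particles on $\Z^d$, $d\ge4$, started from one particle at the origin. Away from the origin a particle jumps from $\mathbf x$ to $\mathbf y$ at rate $a(\mathbf y-\mathbf x)$; we write $a$ for the total jump rate. At the origin it waits an exponential time of mean one. Then, with probability $\alpha\in(0,1)$, it is replaced by $\xi$ particles at the origin, where $\E s^\xi=f(s)$. Otherwise it jumps, choosing $\mathbf y\ne\mathbf 0$ with probability $a(\mathbf y)/a$. Let $p(t)$ be the probability that the walk with rates $a(\cdot)$ is at its starting point at time $t$, and let $h\in(0,1)$ be the probability that it never returns there after leaving. We make two assumptions.

\medskip
\textbf{Hypothesis (I)}: The walk is irreducible, $a(\mathbf x)=a(-\mathbf x)$, and $a=\sum_{\mathbf x\neq \mathbf 0}a(\mathbf x)<\infty$.

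\medskip
\textbf{Hypothesis (II)}: The process is critical: $\alpha f'(1)+(1-\alpha)(1-h)=1$.

\medskip
Let $\mu_0(t)$ be the number of particles at the origin at time $t$. Its conditional law has been studied under the two further conditions
\begin{equation}\label{var}
\sum_{\mathbf x\ne\mathbf 0}|\mathbf x|^2a(\mathbf x)<\infty,\qquad f''(1)<\infty .
\end{equation}
Vatutin and Topchii \cite{VT11} treated $d\ne4$. For $d=4$, where $p(t)\sim\gamma_4t^{-2}$, Hu, Vatutin and Topchii \cite{HVT} proved that
\begin{equation}\label{old}
\PP(\mu_0(t)>0)\sim\frac{3c_4}{\alpha f''(1)}\,\frac{\log t}{t},\qquad c_4:=(1-\alpha)ah^2\gamma_4 .
\end{equation}
They also proved that, given $\mu_0(t)>0$, the variable $\mu_0(t)t^{-1}\log^2t$ converges in law to a mixture of an exponential distribution and an atom of mass $1/3$ at zero. Thus the order of magnitude of $\mu_0(t)$ was left undetermined on one third of the conditioning event.

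Bulinskaya \cite{B14} extended these theorems to arbitrary starting and observation points, still under (\ref{var}). Related Bellman--Harris processes with finite offspring variance are studied in \cite{VT13,VIT}. Infinite offspring variance is treated in \cite{B13} for the subcritical model. Rytova and Yarovaya \cite{RY1,RY2} consider moments and the survival of the whole population for jumps with power tails. We know of no conditional limit theorem for $\mu_0(t)$ in the critical case in $\Z^4$ without (\ref{var}), and of no description of the atom. Here we remove both conditions in (\ref{var}) and describe the atom.

Let $k(t)$ be $1-\alpha$ times the (defective) density of the duration of an excursion from the origin, and put
\[
K(t):=\int_t^\infty k(u)\,du,\qquad n(t):=1+\int_0^tuk(u)\,du,\qquad
\Phi(x):=\alpha\bigl(f(1-x)-1+f'(1)x\bigr).
\]
We continue $\Phi$ to $x>1$ by its tangent at $1$. For $0<\theta\le1$ set
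\[
q_\theta(t):=1-\E(1-\theta)^{\mu_0(t)},\qquad Q_\theta(t):=\int_0^tq_\theta(u)\,du,
\]
so that $q_1(t)=\PP(\mu_0(t)>0)$. For $\theta>0$ let $(y_\theta,Y_\theta)$ solve
\begin{equation}\label{ode}
n(t)y'=-\Phi(y)-\bigl(K(t)+tk(t)\bigr)y+k(t)Y,\qquad Y'=y,\qquad y(0)=\theta,\quad Y(0)=0 .
\end{equation}

Our main theorem needs nothing beyond Hypotheses (I) and (II).

\begin{theorem}\label{Tmain}
Let $d\ge4$, assume {\rm(I)} and {\rm(II)}, and fix $B>1$. The inequalities
\begin{equation}\label{main}
B^{-1}y_{\theta^*}(Bt)\le q_\theta(t)\le B\,y_{\theta^*}(t/B)
\end{equation}
hold for all large $t$ in each of the following situations.
\begin{enumerate}
\item[\rm(a)] With $\theta^*=\theta$, uniformly in $0<\theta\le\theta_0$, for some $\theta_0=\theta_0(B)>0$.
\item[\rm(b)] If $Y_1(\infty)=\infty$: with $\theta^*=\theta$, uniformly in $0<\theta\le1$; and also for each fixed pair $\theta,\theta^*$.
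\item[\rm(c)] If $Y_1(\infty)<\infty$: for each fixed $\theta$, with $\theta^*$ such that $Y_{\theta^*}(\infty)=Q_\theta(\infty)$. Here $Q_\theta(\infty)<\infty$ and such a $\theta^*$ exists.
\end{enumerate}
One may replace {\rm(\ref{main})} by $B^{-1}\le q_\theta(t)/y_{\theta^*}(t)\le B$ if $f''(1)<\infty$, or if
\begin{equation}\label{doubling}
p(t)=O(p(2t))\quad\text{and}\quad\liminf_{x\to0}x\Phi'(x)/\Phi(x)>1 .
\end{equation}
This replacement is not possible in general: there is a model in $\Z^4$ satisfying {\rm(I)} and {\rm(II)} for which $q_\theta(t)/y_{\theta^*}(t)\to\infty$ for all $\theta,\theta^*$.
\end{theorem}

For the walks considered in \cite{HVT} we get a dichotomy covering every critical offspring law.

\begin{theorem}\label{Ttest}
Let $d=4$, and assume {\rm(I)}, {\rm(II)} and $\sum|\mathbf x|^2a(\mathbf x)<\infty$. Then $q_\theta(t)\sim y_{\theta^*}(t)$ for each fixed $\theta$, with $\theta^*$ as in {\rm(b)} or {\rm(c)} above. Moreover, $Y_1(\infty)<\infty$ if and only if
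\begin{equation}\label{test}
\int_0^1\frac{dx}{\sqrt{\Phi(x)}}<\infty .
\end{equation}
If {\rm(\ref{test})} fails, then $\PP(\mu_0(t)\le j\mid\mu_0(t)>0)\to0$ for every $j$. If {\rm(\ref{test})} holds, then
\begin{equation}\label{conv}
\Phi(q_\theta(t))\sim c_4Q_\theta(\infty)\,t^{-2},
\end{equation}
and the laws of $\mu_0(t)$ given $\mu_0(t)>0$ are tight as $t\to\infty$. If in addition $\Phi$ varies regularly at zero with index $1+\beta\in[1,2]$, then
\[
\lim_{t\to\infty}\E\bigl[s^{\mu_0(t)}\mid\mu_0(t)>0\bigr]=1-\Bigl(\frac{Q_{1-s}(\infty)}{Q_1(\infty)}\Bigr)^{1/(1+\beta)},\qquad 0\le s<1 .
\]
\end{theorem}

The next theorem places the result of \cite{HVT} in a two-parameter family and describes the atom throughout that family.

\begin{theorem}\label{Tlog}
Let $d\ge4$ and assume {\rm(I)} and {\rm(II)}. Suppose that
\begin{equation}\label{nu}
\lim_{t\to\infty}\frac{t^2k(t)\log t}{n(t)}=\nu,\qquad \Phi(x)\sim x^2L\bigl(\log(1/x)\bigr)\quad(x\to0),
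\end{equation}
where $L$ varies regularly at infinity with index $\kappa<1+\nu$. Put
\[
\rho:=\frac{\nu}{1+2\nu-\kappa},\qquad b(t):=\frac{tL(\log t)}{n^2(t)} .
\]
Then, as $t\to\infty$,
\begin{align}
\PP(\mu_0(t)>0)&\sim\frac{n(t)}{(1-\rho)\,tL(\log t)},\label{L1}\\
\PP\bigl(\mu_0(t)>xb(t)\mid\mu_0(t)>0\bigr)&\to(1-\rho)e^{-x},\qquad x>0,\label{L2}\\
\PP\bigl(\mu_0(t)\le t^x\mid\mu_0(t)>0\bigr)&\to F(x),\qquad 0<x<1.\label{L3}
\end{align}
Here $F\equiv0$ if $\nu=0$, while for $\nu>0$ the value $F=F(x)$ is the unique root in $(0,\rho)$ of
\begin{equation}\label{Feq}
\frac{1-F}{1-\rho}\Bigl(\frac F\rho\Bigr)^{(1+\rho)/(1-\rho)}=x^{1+2\nu-\kappa}.
\end{equation}
\end{theorem}

Since $F(0+)=0$ and $F(1-)=\rho$, relation (\ref{L3}) accounts for the whole atom in (\ref{L2}). Under (\ref{var}) with $d=4$ we have $n(t)\sim c_4\log t$, $\nu=1$, $\kappa=0$ and $L\equiv\alpha f''(1)/2$. Then (\ref{L1}) and (\ref{L2}) are the theorem of \cite{HVT}, and (\ref{Feq}) becomes $27F^2(1-F)=2x^3$. Solving this cubic gives the following.

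\begin{corollary}
Let $d=4$ and assume {\rm(I)}, {\rm(II)} and {\rm(\ref{var})}. Given $\mu_0(t)>0$, the ratio $\log\mu_0(t)/\log t$ converges in law. The limit has an atom of mass $2/3$ at $1$, and
\[
\lim_{t\to\infty}\PP\bigl(\mu_0(t)\le t^x\mid\mu_0(t)>0\bigr)=\frac13-\frac23\sin\Bigl(\frac13\arcsin(1-x^3)\Bigr),\qquad0<x<1 .
\]
\end{corollary}

\begin{remark}\rm
By Lemma \ref{Lkernel}, the first condition in (\ref{nu}) holds if $p(t)\sim ct^{-2}\log^{\nu-1}t$ with $0<\nu\le1$. It holds with $\nu=0$ if $t^2p(t)\log t\to0$, in particular for every walk with $d\ge5$.
\end{remark}

Equation (\ref{ode}) separates the short excursions, which slow the process down by the factor $n(t)$, from a single excursion lasting almost the whole time $t$, which gives the term $k(t)Y$. The main difficulty is to discard the intermediate excursions when neither $k$ nor $\Phi$ varies regularly. This is done in Lemma \ref{Lthree} by log-convexity, in the spirit of the one big jump principle for subexponential densities. From \cite{HVT} we take the nonlinear renewal equation and the idea of examining it at the times when a suitable ratio reaches a new extremum. We do not use their method of moments.

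Section \ref{s2} contains the estimates for the kernel $k$ and for the solutions of (\ref{ode}). The theorems are proved in Section \ref{s3}.

\section{Basic equations and auxiliary results}\label{s2}

From now on $d\ge4$, Hypotheses (I) and (II) are in force, and $c,C$ denote positive constants that may change from line to line. We drop the index $\theta$ when no confusion can arise.

Criticality gives $1<f'(1)<\infty$. Hence $\Phi'$ is bounded, nondecreasing and concave, vanishes at $0$, and is positive elsewhere. It follows that
\begin{equation}\label{Phi}
\beta(x):=\frac{x\Phi'(x)}{\Phi(x)}-1\in(0,1],\qquad
\omega\Phi(x)\le\Phi(\omega x)\le\omega^2\Phi(x)\quad(\omega\ge1).
\end{equation}
Thus $\Psi(x):=\Phi(x)/x$ is bounded and increasing, $\Psi(0+)=0$, and $\Psi(x)/x$ is nonincreasing.

Conditioning on the first event, as in \cite{HVT}, gives $q'=-q+\alpha(1-f(1-q))+k*q$ with $q(0)=\theta$. We have $K(0)=(1-\alpha)(1-h)$. So by (II), with the convention $q=0$ on $(-\infty,0)$,
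\begin{equation}\label{basic}
\Phi(q(t))=-q'(t)+\int_0^\infty k(u)\bigl(q(t-u)-q(t)\bigr)du .
\end{equation}

\begin{lemma}\label{Lkernel}
The functions $k$ and $K$ are smooth, positive, decreasing and log-convex. With $c_0:=(1-\alpha)ah^2$, for every $B>1$ and $t\to\infty$,
\begin{gather}
(c_0+o(1))\,p(Bt)\le k(t)\le(c_0+o(1))\,p(t),\label{kp}\\
k(t)\ge(B^{7/6}+o(1))\,k(Bt),\label{index}\\
\Delta(t):=\frac{tK(t)+t^2k(t)}{n(t)}=O\Bigl(\frac1{\log t}\Bigr).\label{Delta}
\end{gather}
In particular, $n$ is slowly varying.
\end{lemma}

\begin{proof}
Let $A_0$ be the generator of the walk killed at the origin. It is a bounded, self-adjoint, nonpositive operator on $\ell^2(\Z^d\setminus\{\mathbf 0\})$. With $v=(a(\mathbf x))_{\mathbf x\ne\mathbf 0}$ we have $k(t)=(1-\alpha)a^{-1}\langle v,e^{tA_0}v\rangle$. So $k$ and $K$ are mixtures of decreasing exponentials, which proves the first assertion. Next,
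\[
p(t)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-t\varphi(\vartheta)}d\vartheta,\qquad
\varphi(\vartheta)=\sum_{\mathbf x\ne\mathbf 0}a(\mathbf x)(1-\cos \mathbf x\cdot\vartheta),
\]
where $\varphi$ is continuous and vanishes only at zero. Hence $p$ decreases, and $e^{-ct}=o(p(t))$ for every $c>0$.

Put $g=ak/(1-\alpha)$. Then $p'=-ap+g*p$, $\int_0^\infty g=a(1-h)$ and $G:=\int_0^\infty p=1/(ah)$. Since $p'\le0$,
\[
ap(t)\ge p(t)\int_0^{t/2}g+g(t)\int_0^{t/2}p,
\]
which gives the upper bound in (\ref{kp}).

The nonincreasing function $-g'/g$ tends to zero. Otherwise $\lambda+\int e^{\lambda u}g(u)du<a$ for some $\lambda>0$, and the equation for $p$ would give $p(t)\le e^{-\lambda t}$. Let $\varepsilon=1-1/B$. By log-convexity, $g(u)g((t-u)/B)\le g(t/B)g(\varepsilon u)$ for $u\le t/B$. Dominated convergence now yields
\[
\int_0^{t/B}g(u)g((t-u)/B)\,du\sim a(1-h)g(t/B).
\]
The range $u>t/B$ contributes at most $Gg(t/B)$ to $g*p(t)$. Therefore $\omega(t)=p(t)/g(t/B)$ satisfies
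\[
\omega'(t)\le-(a+o(1))\omega(t)+(a(1-h)+o(1))\sup_{[\varepsilon t,t]}\omega+G .
\]
At times when $\omega$ equals its running maximum we have $\omega'\ge0$, so $\omega$ is bounded. The same inequality then gives $ah\limsup\omega\le G$. This is the lower bound in (\ref{kp}).

Let $\chi\ge0$ be nonincreasing and exponentially decaying. We use $\varphi(2\vartheta)\le4\varphi(\vartheta)$ on $[-\pi/2,\pi/2]^d$, and $\varphi\ge c$ outside this cube. Since $2^d\ge16$, we get
\begin{equation}\label{scale}
16\int_{[-\pi,\pi]^d}\chi(4t\varphi)\le\int_{[-\pi,\pi]^d}\chi(t\varphi)+O(e^{-ct}).
\end{equation}
For $\chi(u)=(1+u)e^{-u}$ we have $(6u-7)e^{-u}\ge\chi(u)-16\chi(4u)$ on $[0,\infty)$. Indeed, this says that $5u+16(1+4u)e^{-3u}\ge8$. The left side equals $16$ at zero, and its only interior local minimum is $8.50\ldots$, near $u=1.27$. Hence $-6tp'(t)-7p(t)\ge-o(p(t))$, and (\ref{index}) holds with $p$ in place of $k$. By (\ref{kp}), $k(t)/k(Bt)\ge(1+o(1))p(B't)/p(Bt)$ for $1<B'<B$. Letting $B'\downarrow1$ proves (\ref{index}).

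For $\chi(u)=e^{-u}$, (\ref{scale}) gives $16p(4t)\le(1+Ce^{-ct})p(t)$. Iterating, we obtain $t^2p(t)\le Cu^2p(u)$ for $1\le u\le t$. By (\ref{kp}), for large $t$,
\[
tK(t)+t^2k(t)\le Ct^2p(t),\qquad n(t)\ge c\int_1^{t/2}up(2u)\,du\ge c\,t^2p(t)\log t .
\]
This proves (\ref{Delta}). Slow variation follows from $tn'=t^2k=o(n)$.
\end{proof}

For a solution of (\ref{ode}) we shall use the quantities
\[
D:=Y-ty,\qquad V:=\Psi(y)+K,\qquad
\Lambda:=\frac{t\Psi(y)}n,\qquad J:=\frac{tkY}{ny},\qquad R:=-\frac{ty'}y .
\]
The equation can be written in any of the forms
\begin{equation}\label{forms}
ny'=-Vy+kD,\qquad R=\Lambda-J+\Delta,\qquad ny+KY=\theta-\int_0^t\Phi(y(u))\,du .
\end{equation}

\begin{lemma}\label{Lode}
The function $y_\theta$ is positive, $y_\theta'<0$, and $y_\theta(\infty)=0$. For $\theta\le\theta'$,
\begin{equation}\label{homog}
y_\theta\le y_{\theta'}\le(\theta'/\theta)y_\theta,\qquad q_\theta\le q_{\theta'}\le(\theta'/\theta)q_\theta ,
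\end{equation}
where $\theta'\le1$ in the second chain. There is $t_*$, independent of $\theta$, such that
\begin{equation}\label{persist}
\Lambda(t)\ge\min\{\Lambda(T),1/2\},\qquad t\ge T\ge t_* .
\end{equation}
For each fixed $\theta$ we have $\Lambda(t)\ge1/2$ for all large $t$.
\end{lemma}

\begin{proof}
Since $\Phi$ is Lipschitz and $y'\ge-Cy$ as long as $y>0$, the solution is global and $y\ge\theta e^{-Ct}$. We have $y'(0)<0$. At a first zero of $y'$ we would have $kD>Ky$ and $D'=-ty'=0$. Log-convexity of $K$ gives $-k'\ge k^2/K$, so at that point $ny''=ky+k'D<0$, which is impossible. Thus $y'<0$, and $D$ is nonnegative and increasing. By (\ref{forms}), $\int_0^\infty\Phi(y)\le\theta$, so $y\to0$.

In (\ref{ode}), $y'$ increases with $Y$ and $Y'$ increases with $y$, so the comparison principle applies. By (\ref{Phi}), $(\omega y,\omega Y)$ is a supersolution for $\omega\ge1$. This gives the first chain in (\ref{homog}). The second follows from the monotonicity and concavity of $\theta\mapsto q_\theta(t)$.

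Finally, $0\le R\le\Lambda+tK/n$, whence
\[
t\Lambda'/\Lambda=1-t^2k/n-\beta(y)R\ge1-\Delta-\Lambda .
\]
Both assertions on $\Lambda$ follow if $t_*$ is chosen so that $\Delta\le1/4$ on $[t_*,\infty)$.
\end{proof}

The next lemma covers the initial period, in which the nonlinearity is small.

\begin{lemma}\label{Llin}
Put $\Lambda_0(t):=t\Psi(\theta/n(t))/n(t)$. There is a bounded function $\Delta_1(t)\to0$ such that, for all $t\ge0$ and $0<\theta\le1$,
\[
\Bigl|\frac{n(t)q_\theta(t)}\theta-1\Bigr|+\Bigl|\frac{n(t)y_\theta(t)}\theta-1\Bigr|\le\Delta_1(t)+C\Lambda_0(t).
\]
Also $Y_\theta(t)\le C\theta t/n(t)$.
\end{lemma}

\begin{proof}
Let $P$ solve (\ref{basic}) with $\Phi$ replaced by zero and $P(0)=1$. Its Laplace transform is the reciprocal of
\[
\lambda+\int_0^\infty(1-e^{-\lambda u})k(u)\,du=\lambda\Bigl(1+\int_0^\infty e^{-\lambda u}K(u)\,du\Bigr).
\]
This is a complete Bernstein function, because $k$ is completely monotone. The reciprocal of such a function is a Stieltjes function \cite[Theorem 7.3]{SSV}, so $P$ is completely monotone. Now $1+\int_0^tK=n+tK\sim n$ is slowly varying. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $P(t)\sim1/n(t)$.

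By variation of constants, $q=\theta P-P*\Phi(q)$. Hence $q\le\theta P$ and, by (\ref{Phi}) and slow variation,
\[
P*\Phi(q)(t)\le\frac{\Phi(\theta P(t))}{P^2(t)}\int_0^tP(t-u)P^2(u)\,du\le CtP(t)\Phi(\theta P(t))\le\frac{C\theta\Lambda_0(t)}{n(t)} .
\]
The last identity in (\ref{forms}) gives $y\le\theta/n$. Therefore $Y\le C\theta t/n$, $KY\le C\theta\Delta$ and, by (\ref{Phi}), $\int_0^t\Phi(y)\le C\theta\Lambda_0$. Substituting these bounds in the same identity completes the proof.
\end{proof}

The following inequality will dispose of the excursions of intermediate length.

\begin{lemma}\label{Lthree}
For $\varepsilon,\gamma\in(0,1)$ there is $C=C(\varepsilon,\gamma)$ such that, for all $\theta>0$ and $0<u\le\tau$,
\[
k(u)\,y(\tau-(1-\varepsilon)u)\le C\,k(\varepsilon u/2)\,y(\tau)+\gamma\,k(\tau)\,y(\varepsilon u/2).
\]
\end{lemma}

\begin{proof}
Put $x=\tau-(1-\varepsilon)u\in[\varepsilon u,\tau]$, $r=-k'/k$ and $\zeta=V/n$. The functions $r$, $V$ and $\zeta$ are nonincreasing, and $-y'/y\le\zeta$. Hence
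\[
y(x)\le y(\tau)\exp\{(1-\varepsilon)u\zeta(x)\}.
\]
Choose $N$ with $e^{-\varepsilon N/4}=\gamma$. If $u\zeta(x)\le N$, the assertion holds with $C=e^N$. If $r(u)\ge(1-\varepsilon/2)\zeta(x)$, then $k(u)\le k(\varepsilon u/2)\exp\{-(1-\varepsilon/2)^2u\zeta(x)\}$, and it holds with $C=1$.

Suppose that neither condition holds. Let $x_0$ be the last point of $[\varepsilon u/2,x]$ at which $kD\ge\varepsilon Vy/2$, and put $x_0=\varepsilon u/2$ if there is no such point. On $(x_0,x)$ we have $-y'/y\ge(1-\varepsilon/2)\zeta(x)>r(u)$. So $k(u+x-w)y(w)$ decreases in $w$ on this interval, and
\begin{equation}\label{slide}
k(u)y(x)\le k(\tau+\varepsilon u-w)\,y(w),\qquad x_0\le w\le x .
\end{equation}
If there is no such point, take $w=\varepsilon u$ and note that $y(\varepsilon u)\le e^{-\varepsilon N/4}y(\varepsilon u/2)$.

Otherwise take $w=x_0$. Since $D/V$ increases and $y'(\tau)<0$,
\[
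y(x_0)\le\frac2\varepsilon\,k(x_0)\frac{D(\tau)}{V(\tau)}\le\frac2\varepsilon\,k(x_0)\frac{y(\tau)}{k(\tau)} .
\]
Moreover, $k(\tau+\varepsilon u-x_0)k(x_0)\le k(\tau)k(\varepsilon u/2)$. This follows from log-convexity if $x_0\ge\varepsilon u$, and from monotonicity if $x_0<\varepsilon u$. Now (\ref{slide}) gives the assertion with $C=2/\varepsilon$.
\end{proof}

\section{Proofs of the main results}\label{s3}

We first show that, once the nonlinearity matters, $q$ cannot touch a dilated solution of (\ref{ode}).

\begin{proposition}\label{Ptouch}
Let $1<B<2$, $0<\lambda\le1/2$ and $\bar\theta<\infty$. There are $\delta,\eta\in(0,1/5)$ and $t_1$ with the following property. Let $q=q_\theta$ with $\theta\le1$, let $y=y_{\theta^*}$ with $\theta^*\le\bar\theta$, and let $t\ge t_1$. Then neither of the following can occur.
\begin{enumerate}
\item[\rm(U)] $\Lambda(t/B)\ge\lambda$, $q(t)=\omega y(t/B)$ with $\omega\ge1$, and for all $w\in[\delta t,t]$,
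\[
q(w)\le\omega(t/w)^\eta y(w/B),\qquad Q(w)\le\omega B^{8/7}Y(w/B).
\]
\item[\rm(L)] $\Lambda(Bt)\ge\lambda$, $q(t)=\omega y(Bt)$ with $\omega\le1$, and for all $w\in[\delta t,t]$,
\[
q(w)\ge\omega(w/t)^\eta y(Bw),\qquad Q(w)\ge\omega B^{-8/7}Y(Bw).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta<\varepsilon:=1-1/B$. Put $\tau=t/B$ in case (U) and $\tau=Bt$ in case (L), and write $\Phi_*=\Phi(y(\tau))$. In both cases
\begin{equation}\label{active}
n(\tau)y(\tau)/\tau\le\Phi_*/\lambda .
\end{equation}
Below, the constants in $O(\cdot)$ are absolute. The symbol $o(\cdot)$ refers to $t\to\infty$ with $\delta,\eta$ fixed, and is uniform in $\theta,\theta^*,\omega$.

\emph{Case} (U). Put $\Xi=k(\tau)Y(\tau)$. From $y'(\tau)<0$, (\ref{Delta}) and (\ref{active}) we get $\Xi\le(1+o(1))\Phi_*$. Let
\[
z(w)=(t/w)^\eta y(w/B),\qquad H=\frac{\delta\tau}{1+\Lambda(\tau)} .
\]
Since $y\le y_{\bar\theta}\to0$, we have $H\to\infty$ uniformly. Also $q'(t)\ge\omega z'(t)$ and $\Phi(q(t))\ge\omega\Phi_*$. Splitting the integral in (\ref{basic}) at $H$ and $(1-\delta)t$, we obtain $\Phi_*\le I_1+\delta^{-\eta}I_2+I_3$, where
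\begin{gather*}
I_1=-z'(t)+\int_0^Hk(u)\bigl(z(t-u)-z(t)\bigr)du\le n(\tau)\sup_{[t-H,t]}(-z'),\\
I_2=\int_H^{(1-\delta)t}k(u)y(\tau-u/B)\,du,\qquad I_3=B^{8/7}k((1-\delta)t)Y(\tau).
\end{gather*}

Let $w\in[\tau-H,\tau]$. As long as $y(w)\le2y(\tau)$, we have $-y'(w)/y(w)\le V(w)/n(w)\le3(1+\Lambda(\tau))/\tau$ for large $t$. Since $e^{3\delta}<2$, it follows that $y(w)\le e^{3\delta}y(\tau)$ on the whole interval. Concavity of $Y$ gives $k(w)Y(w)\ge(1-\delta)\Xi$. So (\ref{ode}) and (\ref{Phi}) yield
\[
-n(w)y'(w)\le(e^{6\delta}+o(1))\Phi_*-(1-\delta)\Xi .
\]
Together with (\ref{active}), this shows that
\[
I_1\le B^{-1}(\Phi_*-\Xi)+\bigl(O(\delta+\eta/\lambda)+o(1)\bigr)\Phi_* .
\]

By Lemma \ref{Lthree}, the part of $I_2$ with $u\le\tau$ is at most $CK(\varepsilon H/2)y(\tau)+2\gamma\Xi/\varepsilon$. The remaining part is at most $2\tau k(\tau)y(\delta\tau)$. We apply Lemma \ref{Lthree} again, with $\delta$ in place of $\varepsilon$ and $u=\tau$, and use $\tau y(\delta\tau/2)\le2Y(\tau)/\delta$. This gives
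\[
I_2\le C\bigl(K(\varepsilon H/2)+\tau k(\delta\tau/2)\bigr)y(\tau)+6\gamma\Xi/\delta,\qquad C=C(\varepsilon,\delta,\gamma).
\]
By (\ref{Delta}), the first term is $o(n(\tau)y(\tau)/H)$, which is $o(\Phi_*)$ because $\Lambda(\tau)\ge\lambda$. As $\gamma$ is arbitrary, $I_2=o(\Phi_*)$.

Finally, (\ref{index}) gives $I_3\le(B^{-1/42}+O(\delta)+o(1))\Xi$. Adding the three bounds and using $\Xi\le(1+o(1))\Phi_*$, we arrive at
\[
\Phi_*\le\bigl(B^{-1/42}+O(\delta+\eta/\lambda)+o(1)\bigr)\Phi_* .
\]
This is false for small $\delta,\eta$ and large $t$.

\emph{Case} (L). Now put $\Xi=k((1-\delta)\tau)Y(\tau)$ and $z(w)=(w/t)^\eta y(Bw)$. By (\ref{ode}) and monotonicity, $-n(\tau)y'(w)\ge(\Phi_*-\Xi)^+$ on $[(1-\delta)\tau,\tau]$. Hence, for $0\le u\le\delta t$,
\[
z(t-u)-z(t)\ge uS,\qquad S:=\frac{(1-\delta)B(\Phi_*-\Xi)^+}{n(\tau)}-\frac{2\eta y(\tau)}t ,
\]
and in particular $-z'(t)\ge S$. We have $q'(t)\le\omega z'(t)$, $\Phi(q(t))\le\omega\Phi_*$ and
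\[
\int_{\delta t}^tk(u)q(t-u)\,du\ge k(t)Q((1-\delta)t)\ge\omega(1-\delta)B^{-8/7}k(t)Y(\tau).
\]
So (\ref{basic}), Lemma \ref{Lkernel} and (\ref{active}) give
\begin{align*}
\Phi_*&\ge n(\delta t)S-K(\delta t)y(\tau)+(1-\delta)B^{-8/7}k(t)Y(\tau)\\
&\ge\bigl(B^{1/42}-O(\delta)-o(1)\bigr)\bigl((\Phi_*-\Xi)^++\Xi\bigr)-\bigl(O(\eta/\lambda)+o(1)\bigr)\Phi_* .
\end{align*}
Since $(\Phi_*-\Xi)^++\Xi\ge\Phi_*$, this is again false for small $\delta,\eta$ and large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
As $y$ decreases, we may assume $B<2$.

\emph{Part} (a). Let $\lambda>0$ be small, and let $T$ be the first time at which $\Lambda_0=2\lambda$. Since $t\Psi(\theta)/n^2\le\Lambda_0\le t\Psi(\theta)$, the time $T$ is finite and tends to infinity as $\theta\to0$. Since $\Lambda_0(t)/t$ decreases, $\Lambda_0\le8\lambda$ on $[0,4T]$.

By Lemma \ref{Llin} we can choose $\lambda$ and $t_0$, independently of $\theta$, so that on $[t_0/2,4T]$ the functions $q(w),y(w)$ are within a factor $B^{1/3}$ of $\theta/n(w)$, and $Q(w),Y(w)$ are within the same factor of $\theta w/n(w)$. Enlarging $t_0$ and using the slow variation of $n$, we obtain on $[t_0,2T]$
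\begin{equation}\label{start}
B^{-1}y(Bw)<q(w)<By(w/B),\qquad B^{-2}Y(Bw)\le Q(w)\le B^2Y(w/B).
\end{equation}
For small $\theta$ we also have $\Lambda(T)\ge\Lambda_0(T)/2=\lambda$, so $\Lambda\ge\lambda$ on $[T,\infty)$ by (\ref{persist}).

As long as the bounds on $q$ in (\ref{start}) persist, so do those on $Q$, by integration. Take $\theta$ so small that $2\delta T\ge\max(t_0,t_1)$. A first failure of (\ref{start}) after $2T$ would then be situation (U) with $\omega=B$, or situation (L) with $\omega=1/B$. This proves (a).

\emph{Parts} (b) \emph{and} (c). Fix $\theta$ and $\theta^*$, write $q=q_\theta$, $y=y_{\theta^*}$, and put
\[
\Omega_+=\limsup_{t\to\infty}\frac{Q(t)}{BY(t/B)},\qquad\Omega_-=\liminf_{t\to\infty}\frac{BQ(t)}{Y(Bt)} .
\]
By (a) and (\ref{homog}), $\Omega_+<\infty$ and $\Omega_->0$. We claim that
\begin{equation}\label{contract}
\limsup_{t\to\infty}\frac{q(t)}{y(t/B)}\le\max\{1,B^{-1/7}\Omega_+\},\qquad
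\liminf_{t\to\infty}\frac{q(t)}{y(Bt)}\ge\min\{1,B^{1/7}\Omega_-\}.
\end{equation}
Apply Proposition \ref{Ptouch} with $\lambda=1/2$, and let $\omega_0>\max\{1,B^{-1/7}\Omega_+\}$. Choose $t_2\ge t_1$ so that $\Lambda(w)\ge1/2$ and $Q(w)\le\omega_0B^{8/7}Y(w/B)$ for $w\ge\delta t_2$. Put $\omega(t)=\max\{\omega_0,Mt^{-\eta}\}$, with $M$ so large that $q(t)<\omega(t)y(t/B)$ on $(0,t_2]$. Since $\omega(w)\le\omega(t)(t/w)^\eta$ for $w\le t$, a first failure of this inequality would be situation (U). This proves the first bound in (\ref{contract}). The second follows in the same way from (L), with $0<\omega_0<\min\{1,B^{1/7}\Omega_-\}$ and $\omega(t)=\min\{\omega_0,t^\eta/M\}$.

Suppose $Y_1(\infty)=\infty$. Then $Y(\infty)=\infty$ by (\ref{homog}), and integration of (\ref{contract}) gives
\[
\Omega_+\le\max\{1,B^{-1/7}\Omega_+\},\qquad \Omega_-\ge\min\{1,B^{1/7}\Omega_-\}.
\]
Hence $\Omega_+\le1\le\Omega_-$, and (\ref{contract}) implies (\ref{main}) for each fixed pair. We apply this to the pairs $(1,\theta_0)$ and $(\theta_0,1)$. By monotonicity in $\theta$, (\ref{main}) then holds with $\theta^*=\theta$ uniformly on $[\theta_0,1]$. Together with (a), this proves (b).

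Suppose $Y_1(\infty)<\infty$. Then $Q_\theta(\infty)<\infty$, because $\Omega_+<\infty$. The map $\theta^*\mapsto Y_{\theta^*}(\infty)$ is continuous by (\ref{homog}). It tends to $0$ at $0$ by dominated convergence, and to $\infty$ at $\infty$ since $y\ge\theta^*e^{-Ct}$. So the required $\theta^*$ exists. For this value $\Omega_+=1/B$ and $\Omega_-=B$, and (\ref{contract}) proves (c).

\emph{Removal of the dilation.} If $R\le R_0$, then $y(t/B)\le B^{R_0}y(t)$ and $y(Bt)\ge B^{-R_0}y(t)$. As $B>1$ is arbitrary, it suffices to bound $R$ uniformly for $\theta^*\le\bar\theta$.

Let $f''(1)<\infty$, so that $cx^2\le\Phi(x)\le Cx^2$ on $[0,\bar\theta]$. Suppose $(1+t)y/n$ reaches a level $M>\bar\theta$ for the first time at $t$. Then $Y\le Mn\log(1+t)$, and (\ref{ode}) and (\ref{Delta}) give
\[
-\frac{Mn^2}{(1+t)^2}\le ny'\le(-cM^2+CM)\frac{n^2}{(1+t)^2}.
\]
This is impossible for large $M$. So $\Lambda$ is bounded, and hence so is $R\le\Lambda+\Delta$.

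If $p(t)=O(p(2t))$, then $k(t/2)=O(k(t))$ by (\ref{kp}). By convexity, $-tk'\le C_1k$ for some $C_1$. The function $v=-ny'=\Phi(y)+Ky-kD$ then satisfies $v'\le(\Phi'(y)+K)y'+C_1kD/t$. Put $J_0=tkD/(ny)=J-t^2k/n\ge0$. Since $R=tv/(ny)=\Lambda+tK/n-J_0$, we find
\begin{equation}\label{Rprime}
tR'/R\le1-\beta(y)\Lambda-J_0(1-C_1/R).
\end{equation}
Under (\ref{doubling}) we have $\beta(y)\ge c$. Also $\Lambda\ge R-\Delta$, so $R'<0$ whenever $R$ exceeds a fixed constant. As $R(0)=0$, $R$ is bounded.

\emph{The example.} In $\Z^4$ take $a(\mathbf x)=|\mathbf x|^{-4}\log^{-5/4}(1+|\mathbf x|)$. Summing over $|\mathbf x|\ge C/|\vartheta|$ gives $\varphi(\vartheta)\ge c\log^{-1/4}(1/|\vartheta|)$ near zero. Hence $p$, $k$, $K$ and $n(\infty)-n$ are all $O(\exp\{-ct^{4/5}\})$. Let $\PP(\xi=j)$ be proportional to $j^{-2}\log^{-3/2}j$ for $j\ge2$, and choose $\alpha$ to satisfy (II). Then $\Psi(e^{-u})\asymp u^{-1/2}$ as $u\to\infty$. Put
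\[
\Theta(u)=n(\infty)\int_0^u\frac{dw}{\Psi(e^{-w})}\asymp u^{3/2}.
\]
The function $U=-\log y$ satisfies $nU'=\Psi(y)+K-kD/y$. This gives first $U=O(t^{2/3})$, and then $\Theta(U)=t+O(1)$.

For small $\varepsilon>0$ let $z=e^{-Z}$ solve $n(\infty)Z'=\Psi(z)-\varepsilon\Psi^2(z)$, $Z(0)=0$. Then $\frac{d}{dt}\Theta(Z)=1-\varepsilon\Psi(z)$, so $Z\asymp t^{2/3}$ and $\Theta(Z)\le t-ct^{2/3}$ for large $t$. Consequently $U-Z\ge ct^{1/3}$, and $z/y\to\infty$.

Since $Z'$ decreases, $z(t-u)\ge z(t)e^{uZ'(t)}$ for $u\le t$. So the right side of (\ref{basic}), evaluated for $z$ at $t\ge1$, is at least $z\,(nZ'+c_1Z'^2-K)$, where $c_1=\frac12\int_0^1u^2k(u)du$. For small $\varepsilon$ this exceeds $\Phi(z)$ at all large $t$. Take $\omega\in(0,1)$ so small that $q>\omega z$ on a sufficiently long initial interval. At a first point where $q=\omega z$, (\ref{basic}) would give $\Phi(q)>\omega\Phi(z)\ge\Phi(q)$. Hence $q>\omega z$ everywhere, and $q/y\to\infty$.
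\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttest}]
The local limit theorem $p(t)\sim\gamma_4t^{-2}$ (see \cite{HVT,VT11}) and (\ref{kp}) give $k\sim c_4t^{-2}$ and $n\sim c_4\log t$. In particular (\ref{Rprime}) applies. Fix a solution $y$ of (\ref{ode}). For large $u\le t$ we have $\Lambda(u)\ge1/2$ and, since $x/\Psi(x)$ is nondecreasing,
\[
y(u)\ge\frac{n(u)}{2u}\,\frac{y(t)}{\Psi(y(t))} .
\]
Integrating, we get $Y\ge c\,y\log^2t/\Psi(y)$. Thus, for large $t$,
\begin{equation}\label{JR}
J(J+R)\ge J\Lambda\ge c,\qquad tJ'/J\ge R-C_1 ,
\end{equation}
where the second inequality comes from differentiating the definition of $J$.

Consider an interval of large times on which $R>R_0:=2C_1+1$. On it $J/t$ increases, by (\ref{JR}). By (\ref{Rprime}), $R/t$ does not increase there, and $R$ itself does not increase once $J\ge3$. If $R=R_0$ at the left endpoint, then $J\ge c_2>0$ at that point by (\ref{JR}), so $R\le R_0\max\{1,3/c_2\}$ on the interval. The same reasoning bounds $R$ on a possible initial interval. So $R$ is bounded, and Theorem \ref{Tmain} gives $q_\theta\sim y_{\theta^*}$.

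Now $\Lambda=J+O(1)$, and both $\Lambda$ and $J$ are bounded away from zero. Hence $\Phi(y)\asymp Yt^{-2}$. Let $\chi(u)=\min\{y(0),\Phi^{-1}(u^{-2})\}$, so that $\int_0^\infty\chi=\int_0^{y(0)}\Phi^{-1/2}$. For large $u\le t$,
\[
\chi(Cu)\le y(u)\le\chi\bigl(cu/\sqrt{Y(t)}\bigr).
\]
If (\ref{test}) fails, the left inequality gives $Y(\infty)=\infty$. Then $q_\theta\sim y_1\sim q_1$ for every $\theta$, so the conditional generating function $1-q_\theta/q_1$ tends to zero.

If (\ref{test}) holds, the right inequality gives $Y(t)\le C+C\sqrt{Y(t)}$, so $Y(\infty)<\infty$. In this case
\[
\frac{x\log(1/x)}{2\sqrt{\Phi(x)}}\le\int_x^{\sqrt x}\Phi^{-1/2}\to0,\qquad x\to0 .
\]
Since $y\le Y(\infty)/t$, it follows that
\[
\Lambda^2=t^2\Phi(y)\,\frac{\Phi(y)}{y^2n^2}\ge\frac{c\,\Phi(y)}{y^2\log^2(1/y)}\to\infty .
\]
Therefore $\Lambda\sim J$, that is, $\Phi(y)\sim kY(\infty)$. This proves (\ref{conv}). By (\ref{Phi}), $\limsup_{t\to\infty} q_\theta/q_1\le(Q_\theta(\infty)/Q_1(\infty))^{1/2}$. The right side tends to zero as $\theta\to0$ by dominated convergence, which gives tightness. The last assertion follows by inverting the regularly varying function $\Phi$ in (\ref{conv}).
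\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlog}]
We may take $L$ smooth, with $\ell L'(\ell)/L(\ell)\to\kappa$ \cite[Section 1.8]{BGT}. Put $\sigma=1+\nu-\kappa>0$ and $m=1+\nu/\sigma=1/(1-\rho)$. We use the time $\ell=\log t$, denote $d/d\ell$ by a dot, and set
\[
X=\frac{tyL(\ell)}{n},\qquad\Gamma=\frac{YL(\ell)}{\ell n}.
\]
By (\ref{nu}), $XJ=(\nu+o(1))\Gamma$. So (\ref{forms}) gives, with error terms independent of $\theta$,
\[
\dot X=X(1-\Lambda+o(1))+(\nu+o(1))\Gamma,\qquad\ell\dot\Gamma=X-(\sigma+o(1))\Gamma .
\]
For fixed $\ell$, $\Lambda=(t/n)\Psi(Xn/(tL))$ is an increasing function of $X$. By (\ref{nu}) it converges to $X$ as $\ell\to\infty$, uniformly on bounded sets.

Take $M_0>6+4(\nu+1)/\sigma$. From some $\ell_1$ on, $X\ge M_0$ implies $\Lambda\ge M_0/2$, and all the rectangles $\{X\le M,\ \Gamma\le2M/\sigma\}$ with $M\ge M_0$ are forward invariant. Thus $X$, $\Gamma$, $\Lambda$ and $R$ are bounded for $\ell\ge\ell_1$, uniformly in $\theta\le1$. Consequently, uniformly in $\theta\le1$,
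\begin{equation}\label{slowfast}
\Lambda=X+o(1),\qquad\dot X=X-X^2+\nu\Gamma+o(1),\qquad\ell\dot\Gamma=X-\sigma\Gamma+o(1).
\end{equation}
Let $W=W(\Gamma)=(1+\sqrt{1+4\nu\Gamma})/2\ge1$, so that $W^2-W=\nu\Gamma$. Since $\dot\Gamma=o(1)$,
\[
\frac d{d\ell}(X-W)=-(X+W-1)(X-W)+o(1).
\]
So if $X\ge1/4$ on $[\ell_0,\infty)$, then
\begin{equation}\label{track}
|X-W(\Gamma)|\le Ce^{-(\ell-\ell_0)/4}+o(1),\qquad\ell\ge\ell_0,
\end{equation}
where $o(1)$ refers to $\ell_0\to\infty$.

Take first $\theta=1$. By Lemma \ref{Lode}, $X\ge1/4$ eventually. Hence $\ell\dot\Gamma=W(\Gamma)-\sigma\Gamma+o(1)$. The function $W(\Gamma)-\sigma\Gamma$ is positive on $[0,m/\sigma)$ and negative on $(m/\sigma,\infty)$. Therefore $\Gamma\to m/\sigma$ and $X\to m$. The function $\ell n/L(\ell)$ varies regularly in $\ell$ with index $\sigma>0$, so $Y_1(\infty)=\infty$. As $R$ is bounded, Theorem \ref{Tmain}(b) gives $q_\theta\sim y_\theta$ uniformly in $\theta$. This proves (\ref{L1}), and also
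\begin{equation}\label{ratio}
q_\theta(t)/q_1(t)=X_\theta(\log t)/m+o(1)\quad\text{uniformly in }0<\theta\le1 .
\end{equation}

Next fix $\lambda>0$, and let $T\to\infty$, $\theta\sim\lambda/b(T)$ and $\ell_0=\log T$. For $v$ in a compact set we have $\Lambda_0(Te^v)\to\lambda e^v$. Lemma \ref{Llin} then gives
\[
\Gamma(\ell_0+v)\to0,\qquad X(\ell_0+v)=\lambda e^v\bigl(1+O(\lambda e^v)+o(1)\bigr).
\]
By (\ref{slowfast}), every subsequential limit of $X(\ell_0+\cdot)$ solves $\dot X=X-X^2$. It is equivalent to $\lambda e^v$ as $v\to-\infty$, so it equals $\lambda e^v/(1+\lambda e^v)$. Taking $\theta=1-e^{-\lambda/b(T)}$ in (\ref{ratio}), we obtain
\[
\E\bigl[e^{-\lambda\mu_0(T)/b(T)}\mid\mu_0(T)>0\bigr]\to1-\frac{\lambda}{m(1+\lambda)}=\rho+\frac{1-\rho}{1+\lambda},
\]
which is (\ref{L2}).

Finally, let $\theta=t^{-x}$ with $0<x<1$, and define $T$ by $b(T)=t^x$. Then $\ell_0=\log T\sim x\log t$. By the previous paragraph with $\lambda=1$, we have $X(\ell_0)\to1/2$ and $\Gamma(\ell_0)\to0$. By (\ref{persist}), $X\ge1/4$ from $\ell_0$ on, so (\ref{track}) applies. In the time $r=\log(\ell/\ell_0)$ we get
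\[
\frac{d\Gamma}{dr}=W(\Gamma)-\sigma\Gamma+O\bigl(e^{-(\ell-\ell_0)/4}\bigr)+o(1).
\]
The integral of the $O$-term with respect to $r$ is $O(1/\ell_0)$. By Gronwall's inequality, $\Gamma$ converges locally uniformly in $r$ to the solution $\Gamma_*$ of $\Gamma_*'=W(\Gamma_*)-\sigma\Gamma_*$, $\Gamma_*(0)=0$. Writing $W_*=W(\Gamma_*)$, we conclude from (\ref{track}) and (\ref{ratio}) that
\[
q_{t^{-x}}(t)/q_1(t)\to W_*(\log(1/x))/m=:1-F(x).
\]
For $0<x'<x<x''<1$,
\[
\bigl(1-\exp\{-t^{x-x'}\}\bigr)\PP(\mu_0(t)>t^x)\le q_{t^{-x'}}(t),\qquad
q_{t^{-x''}}(t)\le\PP(\mu_0(t)>t^x)+t^{x-x''}q_1(t).
\]
Since $F$ is continuous, (\ref{L3}) follows.

It remains to identify $F$. If $\nu=0$, then $W_*\equiv m=1$ and $F\equiv0$. If $\nu>0$, differentiating $W_*^2-W_*=\nu\Gamma_*$ gives
\[
(2W_*-1)W_*'=\sigma W_*(m-W_*),\qquad W_*(0)=1 .
\]
Hence $1<W_*<m$ for $r>0$, and separation of variables yields
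\[
W_*\Bigl(\frac{m-W_*}{m-1}\Bigr)^{2m-1}=e^{-\sigma mr}.
\]
Substituting $W_*=m(1-F)$, $r=\log(1/x)$ and $\sigma m=1+2\nu-\kappa$, we obtain (\ref{Feq}). Its left side increases from $0$ to $1$ on $[0,\rho]$, so the root is unique.
\end{proof}

\end{document}
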